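\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\overline{\theta}}
\newcommand{\RS}{\mathrm{RS}_{\alpha}}
\allowdisplaybreaks

\title{\bf A complete characterization of\\ undominated monopoly regulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishra and Patil (2025) give necessary conditions, and stronger sufficient conditions, for a Baron--Myerson regulatory mechanism to be undominated. The gap consists of mechanisms that price at marginal cost at some type other than the lowest. We close it for every continuous, strictly decreasing demand curve and every weight $\alpha\in[0,1)$ on profit. A mechanism meeting the necessary conditions is undominated if and only if a scalar equation for rent savings has only the zero solution. When the slope of demand is bounded away from zero and infinity, the test involves only the markup and $\alpha$. For piecewise smooth prices it says that cost pass-through is at most $(1+\alpha)/2$ just below each type at which price equals marginal cost. We also (a) construct an undominated improvement of every dominated mechanism, (b) show that the efficient mechanism is undominated for some demand curves, and (c) allow private information to affect both the fixed and the marginal cost.
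\end{abstract}

\section{Introduction}\label{sec:intro}

A regulator must design a mechanism for a monopolist whose marginal cost is private information. As in \citet{BM82}, she can use transfers, and she values consumer surplus plus a fraction $\alpha\in[0,1)$ of profit. If she is unwilling to commit to a prior, a minimal requirement is that her mechanism be \emph{undominated}: any alternative that does better at one cost must do worse at another. This paper determines which mechanisms meet that requirement.

\citet{MP25} posed the problem and solved much of it.\footnote{We refer to their results by the numbering in arXiv:2408.09473.} They show that an undominated mechanism respects a quantity floor, randomizes only at that floor, is left continuous, is efficient at the lowest cost, and never produces more than the efficient quantity. We call a mechanism with these properties a \emph{candidate}. They also show that a candidate is undominated if it has no \emph{contact type}, by which we mean a type other than the lowest at which price equals marginal cost. For candidates with contact types, their verdict is limited to mechanisms that are efficient on a whole interval, which are dominated when demand is twice continuously differentiable. The remaining cases matter, because worst-case criteria typically select mechanisms that are efficient at the highest cost \citep{MPP25,K26}.

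Our first result is a necessary and sufficient condition that adds nothing to their assumptions. Cutting output at one type destroys surplus there and saves rent at all lower types. The largest cuts that pay for themselves solve a scalar differential equation. A candidate is undominated exactly when the zero solution of this equation is unique. Equivalently, the candidate's Bayesian regret can be made negligible relative to the prior probability of the lowest cost. When the condition fails, the largest solution defines an undominated mechanism that dominates the candidate.

Our second result removes the demand curve from the condition. If the slope of demand is bounded away from zero and infinity, undomination depends only on $\alpha$ and on the markup just below each contact type. Our third result evaluates the condition. For piecewise smooth price schedules,
\begin{quote}
a candidate is undominated if and only if, just below each contact type, the rate at which cost is passed through to price is at most $(1+\alpha)/2$.
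\end{quote}
An integral test decides the borderline cases that arise without smoothness. A series test decides price schedules with infinitely many geometrically shrinking steps.

The characterization has three further consequences. First, the efficient mechanism is dominated if $\alpha=0$, or if demand has a finite nonzero derivative at even one point of the relevant range. Some such hypothesis is needed: for a topologically generic continuous demand curve, the efficient mechanism is undominated for every $\alpha\in(0,1)$. Second, the sufficient condition of Mishra and Patil picks out exactly the candidates that are optimal for a full-support prior. The other undominated mechanisms have no such rationale, and this requires a correction to one of their propositions. Third, the characterization carries over to the bilinear cost function of Baron and Myerson, in which the type shifts both the fixed and the marginal cost. Mishra and Patil leave that case open.

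Section~\ref{sec:model} sets out the model, and Section~\ref{sec:cand} reduces the problem to candidates. Section~\ref{sec:und} contains the characterization, Section~\ref{sec:imp} its implications, and Section~\ref{sec:lit} the related literature. Proofs are in Appendices~\ref{app:cand}--\ref{app:imp}. Appendix~\ref{app:bil} treats bilinear costs.

\section{Model}\label{sec:model}

The model is that of \citet{MP25}. The words ``increasing'' and ``decreasing'' are meant in the weak sense, and $z_+=\max\{z,0\}$.

\subsection{Market}

Producing $q>0$ costs $c+\theta q$, where $c>0$ is known and $\theta\in\Theta=[\tl,\tu]$ is private, with $0<\tl<\tu$. Producing nothing costs nothing. Inverse demand is $P:[0,\bar q]\to\mathbb R_+$, and $V(q)=\int_0^qP(z)\,dz$. We maintain two assumptions.
\begin{enumerate}
\item[A1.] $P$ is continuous and strictly decreasing, with $P(\bar q)=0$.
\item[A2.] $\max_q\,[V(q)-c-\tu q]>0$.
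\end{enumerate}
The {\bf efficient quantity} is $q_e(\theta)=P^{-1}(\theta)$. The {\bf quantity floor} $\hat q$ solves $V(q)-qP(q)=c$. The left side is continuous and strictly increasing, vanishes at $0$, and by A2 exceeds $c$ at $q_e(\tu)$. Hence $0<\hat q<q_e(\tu)$ and $P(\hat q)>\tu$.

\subsection{Regulatory mechanisms and domination}

A mechanism $M=(r,q,u)$ assigns to each type a probability of operating $r(\theta)\in[0,1]$, a quantity $q(\theta)\in[0,\bar q]$ conditional on operating, and an expected profit $u(\theta)$ that includes transfers. By convention $q(\theta)=0$ exactly when $r(\theta)=0$. Write $x=rq$ for expected output. By \citet{BM82}, $M$ is incentive compatible and individually rational if and only if
\begin{equation}\label{eq:ic}
x\text{ is decreasing},\qquad u(\theta)=u(\tu)+\int_\theta^{\tu}x(s)\,ds,\qquad u(\tu)\ge0.
\end{equation}
From now on, every mechanism is understood to satisfy \eqref{eq:ic}. Put
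\[
\beta=1-\alpha\in(0,1].
\]
The regulator's surplus at type $\theta$ is
\[
\RS(\theta,M)=r(\theta)\big[V(q(\theta))-c-\theta q(\theta)\big]-\beta u(\theta).
\]

\begin{defn}
$M'$ {\bf dominates} $M$ if $\RS(\theta,M')\ge\RS(\theta,M)$ at all types, strictly at one or more. $M$ is {\bf undominated} if no mechanism dominates it.
\end{defn}

\section{Candidate mechanisms}\label{sec:cand}

For $y\in[0,\bar q]$, define
\[
\pi(y)=P(\max\{y,\hat q\}),\qquad W(y)=\int_0^y\pi(z)\,dz,\qquad S(\theta,y)=W(y)-\theta y.
\]
The function $S(\theta,\cdot)$ is concave. It increases strictly up to $q_e(\theta)$ and decreases strictly afterwards.

Given a decreasing $x:\Theta\to[0,\bar q]$, let $M[x]$ be the mechanism with $r=\min\{1,x/\hat q\}$, with $q=\max\{x,\hat q\}$ wherever $x>0$, and with $u(\tu)=0$. These are the \emph{floor-randomized} mechanisms of Mishra and Patil. They satisfy
\begin{equation}\label{eq:rs}
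\RS(\theta,M[x])=S(\theta,x(\theta))-\beta\int_\theta^{\tu}x(s)\,ds.
\end{equation}

\begin{defn}
$M[x]$ is a {\bf candidate} if $x$ is left continuous, $x\le q_e$, and $x(\tl)=q_e(\tl)$. Its {\bf price} is $p(\theta)=\pi(x(\theta))$ and its {\bf markup} is $g(\theta)=p(\theta)-\theta$. A {\bf contact type} is a type $\theta_0>\tl$ with $g(\theta_0)=0$.
\end{defn}

The price is increasing and left continuous, and it equals $P(q(\theta))$ whenever the firm operates. The markup is nonnegative, and it vanishes exactly where $x=q_e$. The \emph{strict downward distortion} condition of Mishra and Patil says that there are no contact types.

The first lemma restates their Theorems 1 and 2. We include a short proof because Appendix~\ref{app:bil} reuses it.

\begin{lemma}[\citealp{MP25}]\label{lem:cand}
A mechanism that is not a candidate is dominated by a candidate.
\end{lemma}

The second lemma will let us ignore the monotonicity constraint in \eqref{eq:ic}. It says that, below the efficient quantity, monotone output is equivalent to monotone consumer surplus. The ``only if'' part is contained in Mishra and Patil's proof of their Lemma 2. We also need the converse.

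\begin{lemma}\label{lem:mono}
Let $y$ be a measurable function on $\Theta$ with $0\le y\le q_e$, and let
\[
C_y(\theta)=S(\theta,y(\theta))-\int_\theta^{\tu}y(s)\,ds.
\]
Then $y$ is decreasing if and only if $C_y$ is decreasing. In that case $C_y\ge0$.
\end{lemma}

\section{Undominated mechanisms}\label{sec:und}

\subsection{Arbitrary demand}

Fix a candidate $M=M[x]$. Cutting expected output at type $\theta$ by $d\in[0,x(\theta)]$ lowers total surplus by
\[
L(\theta,d)=S(\theta,x(\theta))-S(\theta,x(\theta)-d)=\int_0^d\big[\pi(x(\theta)-z)-\theta\big]\,dz.
\]
The largest cut that costs at most $w\ge0$ is
\[
h(\theta,w)=\max\{d\in[0,x(\theta)]:L(\theta,d)\le w\}.
\]
Suppose that cuts at higher types have lowered the rent of type $\theta$ by $U(\theta)$. The regulator can then afford a cut of $h(\theta,\beta U(\theta))$ at $\theta$, which in turn lowers the rents of the types below. This leads to the {\bf rent-saving equation}
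\begin{equation}\label{eq:rent}
U(\theta)=(TU)(\theta):=\int_\theta^{\tu}h(s,\beta U(s))\,ds,\qquad U\ge0.
\end{equation}
The zero function is always a solution. There is also a largest solution $U^*$, which can be computed by iteration: $U^*$ is the decreasing limit of $U_0=u$, $U_{n+1}=TU_n$ (Lemma~\ref{lem:cut} in Appendix~\ref{app:und}).

Equation \eqref{eq:rent} has a Bayesian counterpart. Let $\mathcal F$ be the set of functions $F(\theta)=1+\int_{\tl}^\theta f(s)\,ds$, where $f$ is measurable, bounded, and bounded below by a positive constant. Define
\[
J(F)=\int_{\tl}^{\tu}\max_{0\le d\le x(\theta)}\big\{\beta F(\theta)\,d-f(\theta)L(\theta,d)\big\}\,d\theta.
\]
The function $F/F(\tu)$ is a prior with an atom at $\tl$. The number $J(F)$ is the expected gain from the best output cuts under that prior, ignoring monotonicity, divided by the size of the atom.

\begin{theorem}\label{thm:main}
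For every candidate $M=M[x]$, we have $\inf_{F\in\mathcal F}J(F)=\beta U^*(\tl)$, and the following statements are equivalent.
\begin{enumerate}
\item $M$ is undominated.
\item The zero function is the only solution of \eqref{eq:rent}.
\item $\inf_{F\in\mathcal F}J(F)=0$.
\end{enumerate}
Moreover, define $x^*(\tl)=q_e(\tl)$ and $x^*(\theta)=x(\theta)-h(\theta,\beta U^*(\theta))$ for $\theta>\tl$. Then $M[x^*]$ is an undominated candidate. It gives the regulator the same surplus as $M$ at every $\theta>\tl$, and $\beta U^*(\tl)$ more at $\tl$.
\end{theorem}

Lemma~\ref{lem:cand} and Theorem~\ref{thm:main} together classify every mechanism. The schedule $x^*$ is constructed without regard to incentive compatibility, and Lemma~\ref{lem:mono} shows that it is nevertheless decreasing. It spends all rent savings on further cuts until it reaches the lowest type, where the savings are collected. This is why the dual test needs to consider only one type.

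\begin{corollary}\label{cor:basic}
\begin{enumerate}
\item Every dominated mechanism is dominated by an undominated mechanism.
\item A candidate is undominated if $x$ is constant on a left neighbourhood of each contact type. In particular, this holds if there are no contact types, or if $x$ takes finitely many values.
\item A mechanism that is undominated for some $\alpha$ is undominated for every larger $\alpha<1$.
\end{enumerate}
\end{corollary}

Part 2 contains Theorem 3 of Mishra and Patil, and part 3 recovers their Proposition 1.

\subsection{Regular demand}

Call $P$ {\bf regular} if there are constants $0<a\le b$ such that
\[
a(z'-z)\le P(z)-P(z')\le b(z'-z)\qquad\text{whenever }\hat q\le z<z'\le q_e(\tl).
\]
Every continuously differentiable $P$ with $P'<0$ is regular, and kinks are allowed.

At a contact type $\theta_0$, write
\[
\gamma(t)=g(\theta_0-t),\qquad \rho(t)=\frac{p(\theta_0)-p(\theta_0-t)}{t}=1-\frac{\gamma(t)}{t}.
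\]
Thus $\rho(t)$ is the average {\bf pass-through} of cost to price on $[\theta_0-t,\theta_0]$. Since $p$ is increasing and $g\ge0$, we have $0\le\gamma(t)\le t$ and $0\le\rho(t)\le1$.

\begin{defn}\label{def:exp}
A contact type $\theta_0$ is {\bf exposed} if there are $\delta>0$ and a measurable function $m$ on $(0,\delta]$, bounded away from zero on compact subsets, such that $\gamma(t)\le m(t)\le2t$ and
\[
I(m):=\int_0^\delta\frac{1}{m(t)^3}\exp\Big(-\beta\int_t^\delta\frac{ds}{m(s)}\Big)\,dt<\infty.
\]
\end{defn}

\begin{theorem}\label{thm:reg}
Let $P$ be regular, and let $M$ be a candidate with markup $g$. The following statements are equivalent.
\begin{enumerate}
\item $M$ is undominated.
\item No contact type is exposed.
\item $\displaystyle\inf_{F\in\mathcal F}\int_{\tl}^{\tu}\frac{\big(\beta F(\theta)-g(\theta)f(\theta)\big)_+^2}{f(\theta)}\,d\theta=0$.
\end{enumerate}
\end{theorem}

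Demand does not appear in statement 2. A regulator who knows that demand is regular can therefore check a candidate by looking only at its prices near the contact types. The next result shows how to do so. Let
\[
\kappa=\frac{1+\alpha}{2}=1-\frac\beta2.
\]

\begin{theorem}\label{thm:tests}
Let $\theta_0$ be a contact type of a candidate.
\begin{enumerate}
\item Suppose that $\limsup_{t\downarrow0}\rho(t)<1$. Then $\theta_0$ is exposed if and only if, for small $\delta>0$,
\begin{equation}\label{eq:int}
\int_0^\delta\frac1{t^3}\exp\Big(-\beta\int_t^\delta\frac{ds}{\gamma(s)}\Big)\,dt<\infty.
\end{equation}
\item If $\liminf_{t\downarrow0}\rho(t)>\kappa$, then $\theta_0$ is exposed. If $\rho(t)\le\kappa+O(t^\nu)$ for some $\nu>0$, then it is not.
\item Suppose that $0<t_{n+1}\le t_n/2$ and $p=\theta_0-t_{n+1}$ on $(\theta_0-t_n,\theta_0-t_{n+1}]$ for all $n\ge0$. Then $\theta_0$ is exposed if and only if
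\[
\sum_{n\ge0}\kappa^n\log\frac1{t_n}<\infty.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:reg} and part 2 give the following rule.

\begin{corollary}\label{cor:pass}
Let $P$ be regular. Suppose that at each contact type $\theta_0$ of a candidate, the left derivative $p'(\theta_0-)$ exists and $\rho(t)=p'(\theta_0-)+O(t^\nu)$ for some $\nu>0$. This holds, for instance, if $p$ is piecewise $C^2$. Then the candidate is undominated if and only if
\[
p'(\theta_0-)\le\frac{1+\alpha}{2}\qquad\text{at every contact type }\theta_0.
\]
\end{corollary}

To see where the threshold comes from, let demand be linear with slope $-a$. Take a constant $\rho\in[0,1]$ and set
\begin{equation}\label{eq:lin}
p(\tl)=\tl,\qquad p(\theta)=\tu-\rho\,(\tu-\theta)\quad\text{for }\theta>\tl.
\end{equation}
At $\theta=\tu-t>\tl$, formula \eqref{eq:rs} gives the regulator
\[
S(\tu,q_e(\tu))+\alpha\,q_e(\tu)\,t+\rho\,(1+\alpha-\rho)\,\frac{t^2}{2a}.
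\]
The rates $\rho$ and $1+\alpha-\rho$ thus yield the same surplus at all of these types. The smaller rate leaves less rent to the lowest type, whose output is efficient under both. Hence any rate above $\kappa$ is dominated by its mirror image below $\kappa$.

\subsection{Discussion}\label{sec:disc}

\emph{Dependence on $\alpha$.} For any regular demand, the schedule \eqref{eq:lin} is undominated exactly when $\rho\le(1+\alpha)/2$. The set of undominated mechanisms therefore grows \emph{strictly} with $\alpha$.

\emph{The size of the contact set.} Under regular demand, the contact types of an undominated mechanism form a set of Lebesgue measure zero. Otherwise that set has a density point $\theta_0$. For each small $t$ there is then a contact type $\theta_0-t'$ with $t-o(t)\le t'\le t$. Since $p(\theta_0-t)\le\theta_0-t'$, we get $\rho(t)\to1$, and $\theta_0$ is exposed.

\emph{Limiting pass-through is not always enough.} If $\beta/\gamma(t)=(2/t)\big(1+\sigma/\log(1/t)\big)$ near zero, then $\rho(t)\to\kappa$ for every $\sigma$. By \eqref{eq:int}, the contact type is exposed exactly when $\sigma>1/2$. Next, take the staircase in part 3 of Theorem~\ref{thm:tests} with $t_n=\exp(-A^n)$ for large $n$, where $A>1$. For every $A$, the lower and upper limits of $\rho$ are $0$ and $1$. Yet $\theta_0$ is exposed exactly when $A<2/(1+\alpha)$. The other contact types on the staircase are never exposed, so an undominated mechanism can have infinitely many contact types.

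\emph{What is not in closed form.} Theorems~\ref{thm:main} and~\ref{thm:reg} are exact in all cases that they cover. Parts 1 and 2 of Theorem~\ref{thm:tests} reduce the test to a single explicit integral or limit, unless pass-through oscillates with $\liminf\rho\le\kappa$ and $\limsup\rho=1$. In that case we have a closed form only for the staircases of part 3. For other oscillating schedules, one must use the iteration $U_{n+1}=TU_n$ or one of the variational tests. For demand that is not regular, the general test is Theorem~\ref{thm:main}.

\section{Implications for regulation}\label{sec:imp}

\subsection{The efficient mechanism}

Theorem 4 of Mishra and Patil shows that the efficient mechanism $M[q_e]$ is dominated when $P$ is twice continuously differentiable. We show that far less smoothness suffices, but that the conclusion can fail under A1 and A2 alone.

Let $\mathcal Q$ be the space of continuous decreasing functions $Q$ on $\Theta$ with $Q(\tl)=q_e(\tl)$ and $Q(\tu)=q_e(\tu)$. It is complete under the supremum metric. A strictly decreasing $Q\in\mathcal Q$ defines an inverse demand $P_Q$, equal to $Q^{-1}$ on $[q_e(\tu),q_e(\tl)]$ and to $P$ elsewhere. This inverse demand satisfies A1 and A2, and its efficient mechanism is $M[Q]$.

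\begin{theorem}\label{thm:eff}
\begin{enumerate}
\item The efficient mechanism is dominated if $\alpha=0$. It is dominated for every $\alpha\in[0,1)$ if $P$ has a finite nonzero derivative at some point of $(q_e(\tu),q_e(\tl))$.
\item There is a dense $G_\delta$ subset of $\mathcal Q$, consisting of strictly decreasing functions $Q$, for which the efficient mechanism of $P_Q$ is undominated for every $\alpha\in(0,1)$.
\end{enumerate}
\end{theorem}

Part 1 covers every differentiable $P$ and every absolutely continuous $P$. The demand curves in part 2 are necessarily singular. They resemble, at arbitrarily fine scales, a market with finitely many consumer valuations. The point of part 2 is that the inefficiency of undominated regulation relies on some smoothness of demand.

\subsection{Undomination and optimality}

A mechanism is {\bf optimal} for a prior with distribution function $G$ if it maximizes $\int\RS(\theta,M)\,dG(\theta)$.

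\begin{proposition}\label{prop:bayes}
Let $M$ be a candidate, and let $\theta_0\ge\tl$ be the largest zero of its markup. Then $M$ is optimal for a prior with support $[\theta_0,\tu]$. Every prior for which $M$ is optimal assigns probability zero to $[\tl,\theta_0)$.
\end{proposition}

Thus every candidate, dominated or not, is optimal for some prior. A candidate is optimal for a full-support prior exactly when it has no contact types. Undomination lies between these two Bayesian criteria, and the limiting condition in Theorem~\ref{thm:main} cannot be replaced by either of them.

Proposition 3 of Mishra and Patil states that an undominated mechanism is optimal for a prior with a bounded density, provided that $\RS(\cdot,M)$ is continuous at $\tl$. This is not correct as stated. Consider the candidate with price $p(\theta)=\min\{2\theta-\tl,\tu\}$. Its surplus is continuous, and it is undominated by Corollary~\ref{cor:basic}. By Proposition~\ref{prop:bayes}, it is optimal only for the point mass at $\tu$.\footnote{Their proof treats the set of bounded densities as weak$^*$ compact, which it is not. We do not use their Proposition 3.}

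\section{Related literature}\label{sec:lit}

The closest work is \citet{MP25}. The model, the quantity floor, the reduction to candidates, and the idea of comparing lost surplus with saved rent are theirs. So is the observation that it suffices to consider reductions in output (their Theorem 5). Our contribution is the exact condition, its evaluation, and its consequences.

\citet{BLW24} develop undomination as a general criterion for mechanism design. \citet{MV07} relate undominated selling mechanisms to Bayesian optimality, and \citet{GL26} study undominated mechanisms when the agent's private information is a choice set. \citet{GS25} analyze regulation under minimax regret. \citet{MPP25} select among worst-case optimal procurement mechanisms using a conjectured prior. \citet{K26} refines the max-min criterion lexicographically with finitely many types. There the efficient mechanism is selected, whereas with a continuum of types its status depends on demand, as Theorem~\ref{thm:eff} shows.

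Several of our tools have classical antecedents. Statement 3 of Theorem~\ref{thm:main} is a version of the limiting-Bayes conditions for admissibility of \citet{B51} and \citet{S55}. We prove it directly, by constructing the priors. Theorems~\ref{thm:reg} and~\ref{thm:tests} parallel \citet{B71}, where the admissibility of an estimator is reduced to a variational problem and, in special cases, to an integral test. Uniqueness of the zero solution of a non-Lipschitz equation is the subject of the criteria of \citet{O98} and \citet{N26}, and the monotone iteration for a largest solution is standard. The category argument for Theorem~\ref{thm:eff} is in the spirit of \citet{Z81}, who shows that a generic monotone function is singular.

\appendix

\section{Proofs of Section \ref{sec:cand}}\label{app:cand}

\begin{proof}[Proof of Lemma \ref{lem:cand}]
By the definition of $\hat q$, we have $W(q)=V(q)-c$ for $q\ge\hat q$. By strict concavity of $V$, we have $W(q)>V(q)-c$ for $0<q<\hat q$. Since $W$ is concave and $W(0)=0$,
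\begin{equation}\label{eq:conc}
r\,[V(q)-c]\le rW(q)\le W(rq).
\end{equation}
For $r>0$, both inequalities bind if and only if either $q=\hat q$, or $q>\hat q$ and $r=1$. Also $u(\tu)\ge0$. Hence a mechanism $M$ with expected output $x$ either equals $M[x]$ or is dominated by it.

Next let $x'(\tl)=q_e(\tl)$, and let $x'(\theta)=\min\{x(\theta-),q_e(\theta)\}$ for $\theta>\tl$. Then $M[x']$ is a candidate, and $x'\le x$ almost everywhere. At every type, $x'(\theta)$ lies between $x(\theta)$ and $q_e(\theta)$. So $S(\theta,x'(\theta))\ge S(\theta,x(\theta))$, strictly where $x'\ne x$. By \eqref{eq:rs}, $M[x]$ either equals $M[x']$ or is dominated by it.
\end{proof}

We repeatedly use the following form of Gronwall's inequality. If $v\ge0$ is bounded and measurable, and $v(\theta)\le K\int_\theta^{\theta'}v(s)\,ds$ on an interval with right endpoint $\theta'$, then $v=0$ on that interval.

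\begin{proof}[Proof of Lemma \ref{lem:mono}]
Suppose that $y$ is decreasing, and let $\theta<\theta'$. Then
\[
C_y(\theta)-C_y(\theta')=\int_{y(\theta')}^{y(\theta)}[\pi(z)-\theta]\,dz-\int_\theta^{\theta'}[y(s)-y(\theta')]\,ds.
\]
The second integral equals $\int_{y(\theta')}^{y(\theta)}\big|\{s\in[\theta,\theta']:y(s)>z\}\big|\,dz$. If $y(s)>z$, then $s\le\pi(y(s))\le\pi(z)$, so this set has measure at most $\pi(z)-\theta$. Hence $C_y$ is decreasing, and $C_y\ge C_y(\tu)=S(\tu,y(\tu))\ge0$.

Conversely, suppose that $C_y$ is decreasing. Fix $\theta'$ and a level $z\in[0,y(\theta'))$. Since $z<q_e(\theta')$, we have $\sigma:=\pi(z)-\theta'>0$. For $\theta\le\theta'$,
\[
S(\theta,y(\theta))\ge S(\theta',y(\theta'))+\int_\theta^{\theta'}y
\ge S(\theta',z)+\int_\theta^{\theta'}y=S(\theta,z)+\int_\theta^{\theta'}(y-z).
\]
If $y(\theta)<z$, then $S(\theta,z)-S(\theta,y(\theta))\ge\sigma\,(z-y(\theta))$. Therefore
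\[
\sigma\,(z-y(\theta))_+\le\int_\theta^{\theta'}(z-y(s))_+\,ds\qquad\text{for all }\theta\le\theta'.
\]
Gronwall's inequality gives $y\ge z$ on $[\tl,\theta']$. Since $z<y(\theta')$ was arbitrary, $y$ is decreasing.
\end{proof}

\section{Proofs of Section \ref{sec:und}}\label{app:und}

Fix a candidate $M[x]$ with markup $g$, and let $\Lambda=\tu-\tl$. We treat two loss functions at once. Each has the form $\ell(\theta,d)=\int_0^d\mu(\theta,z)\,dz$ for $0\le d\le\bar d(\theta)$.
\begin{itemize}
\item The \emph{true loss} is $\ell=L$, with $\bar d=x$ and $\mu(\theta,z)=\pi(x(\theta)-z)-\theta$.
\item The \emph{quadratic loss} is $\ell(\theta,d)=g(\theta)d+d^2$, with $\bar d=\Lambda$ and $\mu(\theta,z)=g(\theta)+2z$.
\end{itemize}
In both cases $\mu$ is bounded and measurable. It is continuous and increasing in $z$, equals $g(\theta)$ at $z=0$, and is positive for $z>0$. Furthermore,
\begin{equation}\label{eq:cap}
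\inf_\theta\mu(\theta,\bar d(\theta))>0,\qquad \ell(\theta,\bar d(\theta))\ge\beta\int_\theta^{\tu}\bar d(s)\,ds.
\end{equation}
For the true loss, these follow from $P(\hat q)>\tu$ and from $C_x\ge0$. For the quadratic loss they are immediate.

Define $h$, $T$ and $J$ as in Section~\ref{sec:und}, with $(\ell,\bar d)$ in place of $(L,x)$. A {\bf self-financing cut} is a measurable function $d$ with $0\le d\le\bar d$ and
\[
\ell(\theta,d(\theta))\le\beta\int_\theta^{\tu}d(s)\,ds\qquad\text{for all }\theta.
\]

\begin{lemma}\label{lem:cut}
For either loss function, the following statements hold.
\begin{enumerate}
\item The iterates of $T$ starting from $U_0(\theta)=\int_\theta^{\tu}\bar d$ decrease to the largest solution $U^*$ of $U=TU$. The function $d^*(\theta)=h(\theta,\beta U^*(\theta))$ satisfies $\ell(\theta,d^*(\theta))=\beta U^*(\theta)$ at every type. Every self-financing cut satisfies $d\le d^*$.
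\item $\inf_{F\in\mathcal F}J(F)=\beta U^*(\tl)$.
\item If $U^*$ is not identically zero, then its smallest zero is a contact type.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.} The function $h$ is measurable and satisfies $0\le h\le\bar d$. It is continuous and increasing in its second argument, with $h(\theta,0)=0$. For $\epsilon\ge0$, let
\[
U^\epsilon_0=\epsilon+U_0,\qquad U^\epsilon_{n+1}=\epsilon+TU^\epsilon_n.
\]
Since $U_1^\epsilon\le U_0^\epsilon$ and $T$ is monotone, the sequence decreases. By dominated convergence, its limit satisfies $U^\epsilon=\epsilon+TU^\epsilon$. Put $U^*=U^{0}$, the limit for $\epsilon=0$.

If $0\le U\le TU$, then $U\le U_0$, and induction gives $U\le U^*$. In particular, $U^*$ is the largest solution. The functions $U^\epsilon$ decrease as $\epsilon\downarrow0$, and their limit is a solution that is at least $U^*$. Hence $U^\epsilon\downarrow U^*$.

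Let $d^\epsilon(\theta)=h(\theta,\beta U^\epsilon(\theta))$. We claim that
\begin{equation}\label{eq:bind}
\beta U^\epsilon(\theta)-\beta\epsilon\le\ell(\theta,d^\epsilon(\theta))\le\beta U^\epsilon(\theta).
\end{equation}
The upper bound follows from the definition of $h$, and it binds if $d^\epsilon(\theta)<\bar d(\theta)$. If $d^\epsilon(\theta)=\bar d(\theta)$, the lower bound follows from \eqref{eq:cap} and $U^\epsilon\le\epsilon+U_0$. Setting $\epsilon=0$ gives $\ell(\theta,d^*(\theta))=\beta U^*(\theta)$.

If $d$ is self-financing and $U(\theta)=\int_\theta^{\tu}d$, then $d\le h(\cdot,\beta U)$. So $U\le TU$, which gives $U\le U^*$ and then $d\le d^*$.

\emph{Part 2.} We have $(U^\epsilon)'=-d^\epsilon$ almost everywhere, $U^\epsilon(\tu)=\epsilon$, and $F(\tl)=1$. Integration by parts gives, for every $F\in\mathcal F$,
\begin{equation}\label{eq:parts}
\int_{\tl}^{\tu}\big(Fd^\epsilon-fU^\epsilon\big)\,d\theta=U^\epsilon(\tl)-\epsilon F(\tu).
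\end{equation}
With $\epsilon=0$, this and part 1 give
\begin{equation}\label{eq:weak}
\beta U^*(\tl)=\int_{\tl}^{\tu}\big[\beta Fd^*-f\,\ell(\theta,d^*)\big]\,d\theta\le J(F).
\end{equation}

For the reverse inequality, fix $\epsilon>0$ and let $m(\theta)=\mu(\theta,d^\epsilon(\theta))$. This function is bounded. It is also bounded away from zero. Where $d^\epsilon=\bar d$, this follows from \eqref{eq:cap}. Elsewhere it follows from $m\,d^\epsilon\ge\ell(\theta,d^\epsilon)=\beta U^\epsilon\ge\beta\epsilon$. Define
\begin{equation}\label{eq:prior}
F(\theta)=\exp\Big(\beta\int_{\tl}^\theta\frac{ds}{m(s)}\Big),\qquad f=\frac{\beta F}{m}.
\end{equation}
Then $F\in\mathcal F$. The function $d\mapsto\beta Fd-f\ell(\theta,d)=f\,[md-\ell(\theta,d)]$ is concave and has derivative zero at $d^\epsilon(\theta)$, so it is maximized there. By \eqref{eq:bind} and \eqref{eq:parts},
\[
J(F)\le\beta\int_{\tl}^{\tu}\big(Fd^\epsilon-fU^\epsilon\big)\,d\theta+\beta\epsilon\,[F(\tu)-1]=\beta U^\epsilon(\tl)-\beta\epsilon.
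\]
Letting $\epsilon\downarrow0$ proves part 2.

\emph{Part 3.} The function $U^*$ is continuous and decreasing, with $U^*(\tu)=0$. So its smallest zero $\theta_0$ exists, and $\theta_0>\tl$. Suppose that $g(\theta_0)>0$. By left continuity, $g\ge\sigma>0$ on a left neighbourhood of $\theta_0$. On that neighbourhood,
\[
\sigma d^*(\theta)\le\ell(\theta,d^*(\theta))=\beta\int_\theta^{\theta_0}d^*.
\]
Gronwall's inequality gives $U^*=0$ there, contradicting the choice of $\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma~\ref{lem:cut} to the true loss. It gives the formula for $\inf J$. Since $U^*$ is nonnegative and decreasing, it also gives the equivalence of statements 2 and 3.

Let $y=x-d^*$, so that $0\le y\le q_e$. By the lemma,
\begin{equation}\label{eq:y}
S(\theta,y(\theta))=S(\theta,x(\theta))-\beta U^*(\theta),\qquad \int_\theta^{\tu}y=\int_\theta^{\tu}x-U^*(\theta).
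\end{equation}
Hence $C_y=C_x+\alpha U^*$. By Lemma~\ref{lem:mono}, $C_x$ is decreasing. So $C_y$ is decreasing, and by the same lemma $y$ is decreasing.

The right side of the first equation in \eqref{eq:y} is left continuous, so $S(\theta,y(\theta-))=S(\theta,y(\theta))$ for $\theta>\tl$. Both arguments lie in $[0,q_e(\theta)]$, where $S(\theta,\cdot)$ is strictly increasing. Hence $y$ is left continuous.

The schedule $x^*$ equals $y$ except at $\tl$, where it equals $q_e(\tl)$. So $M[x^*]$ is a candidate. By \eqref{eq:rs} and \eqref{eq:y}, it yields the same surplus as $M$ at $\theta>\tl$, and $\beta U^*(\tl)$ more at $\tl$.

Suppose that $M[x^*]$ is dominated. By Lemma~\ref{lem:cand}, it is dominated by a candidate $M[x']$, which is then at least as good as $M$ at every type. Let $d=(x-x')_+$. Wherever $d(\theta)>0$,
\[
L(\theta,d(\theta))=S(\theta,x(\theta))-S(\theta,x'(\theta))\le\beta\int_\theta^{\tu}(x-x')\le\beta\int_\theta^{\tu}d.
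\]
So $d$ is self-financing, and $d\le d^*$. This gives $x'\ge x^*$. On the other hand, $x'(\tl)=x^*(\tl)$, so domination at $\tl$ requires $\int_\Theta x'\le\int_\Theta x^*$. Therefore $x'=x^*$ almost everywhere, and by left continuity everywhere. This is a contradiction, so $M[x^*]$ is undominated.

Finally, if $U^*=0$, then $M=M[x^*]$ is undominated. Otherwise $U^*(\tl)>0$, and $M[x^*]$ dominates $M$.
\end{proof}

We record one consequence of this proof. Suppose that the candidate is dominated, and let $\theta_0$ be the smallest zero of $U^*$. It is a contact type, with $d^*(\theta_0)=0$ and $d^*>0$ to its left. Since $x-d^*$ is decreasing,
\begin{equation}\label{eq:loc}
q_e(\theta_0)=x(\theta_0)\le x(\theta)-d^*(\theta)<x(\theta)\qquad\text{for all }\theta<\theta_0.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:basic}]
Part 1 follows from Lemma~\ref{lem:cand} and the last assertion of Theorem~\ref{thm:main}. Part 2 follows from \eqref{eq:loc}. For part 3, note that neither $h$ nor the set of candidates depends on $\alpha$, and that $h$ is increasing in its second argument. So every iterate $U_n$ falls as $\alpha$ rises.
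\end{proof}

A {\bf local cut} at a contact type $\theta_0$ is a bounded measurable function $d\ge0$ on some interval $(0,\delta]$ such that
\begin{equation}\label{eq:localcut}
D(t):=\int_0^td(s)\,ds>0\quad\text{and}\quad\gamma(t)d(t)+d(t)^2\le\beta D(t)\qquad\text{for all }t\in(0,\delta].
\end{equation}
For a local cut, put $w=\sqrt{\beta D}$. Then $d\le w$, so $w'=\beta d/(2w)\le1/2$ almost everywhere. Hence
\begin{equation}\label{eq:w}
d(t)\le w(t)\le t/2.
\end{equation}

\begin{lemma}\label{lem:exp}
A contact type is exposed if and only if it admits a local cut. If it is exposed and $\liminf_{t\downarrow0}\gamma(t)/t>0$, then $I(\gamma)<\infty$ for small $\delta$.
\end{lemma}

\begin{proof}
Given a function $m$, write $E(t)=\exp\big(-\beta\int_t^\delta ds/m(s)\big)$.

Suppose that $m$ is as in Definition~\ref{def:exp}. Define
\[
Z(t)=\frac{E(t)}{1+\beta^2\int_0^tE(s)\,m(s)^{-3}\,ds},\qquad v=\frac{\beta Z}{m}.
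\]
Since $m(t)\le2t$, we have $0<Z(t)\le(t/\delta)^{\beta/2}$. The function $Z$ is locally absolutely continuous on $(0,\delta]$, with $Z'=v-v^2/m$ almost everywhere. Let $d=(v-v^2/m)_+$, so that $0\le d\le v$. Wherever $d>0$,
\[
\gamma d+d^2\le m\Big(v-\frac{v^2}{m}\Big)+v^2=\beta Z.
\]
In particular, $d$ is bounded. Since $Z'\le d$ and $Z(0+)=0$, we have $D\ge Z>0$. So $d$ is a local cut.

Conversely, let $d$ be a local cut, and let $\phi(t)$ be the positive root of $\gamma\phi+\phi^2=\beta D$. Then
\[
d\le\phi\le w\le t/2,\qquad \gamma+\phi\ge w,\qquad \frac{D'}{D}\le\frac{\phi}{D}=\frac{\beta}{\gamma+\phi}.
\]
Let $m=\gamma+\lambda\phi$ with $\lambda\in[0,1)$, and suppose that $\gamma+\phi\le Km$ for a constant $K$. Then $m\ge w/K$ is bounded away from zero on compact subsets of $(0,\delta]$. Almost everywhere,
\[
\Big(\frac ED\Big)'\ge\frac ED\Big(\frac\beta m-\frac{\beta}{\gamma+\phi}\Big)=\frac{(1-\lambda)\beta^2E}{m\,(\gamma+\phi)^2}\ge\frac{(1-\lambda)\beta^2}{K^2}\cdot\frac{E}{m^3}.
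\]
Integrating, and using $E/D>0$, gives $I(m)\le K^2/\big[(1-\lambda)\beta^2D(\delta)\big]<\infty$.

We may always take $\lambda=1/2$ and $K=2$. Then $\gamma\le m\le5t/4$, so the contact type is exposed. If $\gamma(t)\ge\eta t$ on $(0,\delta]$ for some $\eta>0$, we may instead take $\lambda=0$ and $K=1+1/(2\eta)$. This gives $I(\gamma)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Lemma~\ref{lem:exp}, statement 2 says that no contact type admits a local cut.

\emph{Statements 1 and 2.} Suppose that $M$ is dominated, and take $\theta_0$ as in \eqref{eq:loc}. For $\theta<\theta_0$, the interval $[x(\theta)-d^*(\theta),x(\theta)]$ lies in $[\hat q,q_e(\tl)]$. Regularity gives
\[
g(\theta)d^*(\theta)+\frac a2d^*(\theta)^2\le L(\theta,d^*(\theta))=\beta\int_\theta^{\theta_0}d^*.
\]
Multiplying by $a/2$ shows that $d(t)=(a/2)\,d^*(\theta_0-t)$ is a local cut.

Conversely, let $d$ be a local cut at $\theta_0$. Shrink $\delta$ so that $\delta/b\le q_e(\theta_0)-\hat q$. Define $\tilde d(\theta_0-t)=(2/b)\,d(t)$ for $t\in(0,\delta]$, and $\tilde d=0$ elsewhere. By \eqref{eq:w}, we have $x-\tilde d\ge\hat q$ on $[\theta_0-\delta,\theta_0)$. At $\theta=\theta_0-t$ in this interval, regularity gives
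\[
L(\theta,\tilde d(\theta))\le g(\theta)\tilde d(\theta)+\frac b2\tilde d(\theta)^2=\frac2b\big[\gamma(t)d(t)+d(t)^2\big]\le\beta\int_\theta^{\tu}\tilde d.
\]
So $\tilde d$ is a self-financing cut with a positive integral. Then $U^*\neq0$, and $M$ is dominated.

\emph{Statements 2 and 3.} Apply Lemma~\ref{lem:cut} to the quadratic loss. If the resulting $U^*$ is not zero, then its smallest zero $\theta_0$ is a contact type and $d^*(\theta_0-t)$ is a local cut. Conversely, a local cut is at most $\Lambda$ by \eqref{eq:w}. Extended by zero, it is a self-financing cut with a positive integral. Hence statement 2 holds if and only if $U^*=0$ for the quadratic loss.

For this loss,
\[
\max_{0\le d\le\Lambda}\big\{\beta Fd-f\,(gd+d^2)\big\}\le\max_{d\ge0}\big\{\beta Fd-f\,(gd+d^2)\big\}=\frac{(\beta F-gf)_+^2}{4f}.
\]
Equality holds for the functions $F$ in \eqref{eq:prior}, because for them the derivative vanishes at $d^\epsilon\in[0,\Lambda]$. These functions approach $\inf J$. So the infimum in statement 3 equals $4\beta U^*(\tl)$, which completes the proof.
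\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tests}]
\emph{Part 1.} Near zero, $\eta t\le\gamma(t)\le t$ for some $\eta>0$. So \eqref{eq:int} is equivalent to $I(\gamma)<\infty$. If this holds, take $m=\gamma$ in Definition~\ref{def:exp}. The converse is in Lemma~\ref{lem:exp}.

\emph{Part 2.} If $\liminf\rho>\kappa$, then $\gamma(t)\le kt$ near zero for some $k\in(0,\beta/2)$. For $m(t)=kt$, the integral $I(m)$ is a multiple of $\int_0^\delta t^{\beta/k-3}\,dt$, which is finite.

If $\rho(t)\le\kappa+O(t^\nu)$, then part 1 applies, and $\beta/\gamma(t)\le2/t+O(t^{\nu-1})$. The exponential in \eqref{eq:int} is then at least a positive multiple of $t^2$, so the integral diverges.

\emph{Part 3.} Let $\Delta_n=t_n-t_{n+1}$. Then $t_n/2\le\Delta_n\le t_n$, and the sequence $\Delta_n$ is decreasing. Also $\gamma(t_{n+1}+s)=s$ for $0\le s<\Delta_n$.

Suppose that there is a local cut. For large $n$, write $w_n=w(t_n)\in(0,1)$. By \eqref{eq:w}, $w_{n+1}\le t_{n+1}/2\le\Delta_n$. Since $w'\le1/2$, we have $w(t_{n+1}+w_{n+1})\le\frac32w_{n+1}$. At $t=t_{n+1}+s$ with $0<s<\Delta_n$, inequality \eqref{eq:localcut} gives $w'/w\le\beta/(2s)$ almost everywhere. Integrating from $s=w_{n+1}$ to $s=\Delta_n$,
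\[
w_n\le\frac32\,w_{n+1}\Big(\frac{\Delta_n}{w_{n+1}}\Big)^{\beta/2}\le\frac32\,w_{n+1}^{\kappa}\,t_n^{1-\kappa}.
\]
Taking logarithms and multiplying by $\kappa^n$,
\[
(1-\kappa)\,\kappa^n\log\frac1{t_n}\le\kappa^n\log\frac1{w_n}-\kappa^{n+1}\log\frac1{w_{n+1}}+\kappa^n\log\frac32.
\]
The first two terms on the right telescope, and $\log(1/w_n)>0$. Hence the series converges.

Conversely, suppose that the series converges. Define $w_n>0$ by
\[
\log w_n=(1-\kappa)\sum_{j\ge0}\kappa^j\log\Delta_{n+j}.
\]
Then $w_n=\Delta_n^{1-\kappa}w_{n+1}^\kappa$ and $w_n\le\Delta_n\to0$. For $0\le s<\Delta_n$, put
\[
d(t_{n+1}+s)=w_{n+1}\,(1+s/w_{n+1})^{-\alpha}\le w_{n+1}.
\]
Integration gives
\[
\beta\int_{t_{n+1}}^{t_{n+1}+s}d=w_{n+1}^2\big[(1+s/w_{n+1})^\beta-1\big].
\]
At $s=\Delta_n$, this is at least $w_{n+1}^{2-\beta}\Delta_n^\beta-w_{n+1}^2=w_n^2-w_{n+1}^2$. Summing over the steps below $t_{n+1}$ gives $\beta D(t_{n+1})\ge w_{n+1}^2$. Consequently, at $t=t_{n+1}+s$,
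\[
\beta D(t)\ge w_{n+1}^2\,(1+s/w_{n+1})^\beta=(s+w_{n+1})\,d(t)\ge\gamma(t)d(t)+d(t)^2.
\]
So $d$ is a local cut. Lemma~\ref{lem:exp} completes the proof.
\end{proof}

\section{Proofs of Section \ref{sec:imp}}\label{app:imp}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
\emph{Part 1.} It suffices to find a self-financing cut with a positive integral for $x=q_e$.

Suppose that $\alpha=0$, and take $d(\theta)=q_e(\theta)-q_e(\tu)$. The envelope theorem gives $S(\theta,q_e(\theta))=S(\tu,q_e(\tu))+\int_\theta^{\tu}q_e$. Hence $L(\theta,d(\theta))=\int_\theta^{\tu}d$, and $d$ is self-financing.

Suppose instead that $P'(q_e(\theta_0))=-a<0$ at some $\theta_0\in(\tl,\tu)$. Then $q_e(\theta_0-t)=q_e(\theta_0)+t/a+o(t)$. Uniformly over $0\le z\le t/a$,
\[
P(q_e(\theta_0-t)-z)-(\theta_0-t)=az+o(t).
\]
Let $d(\theta_0-t)=\beta t/(2a)$. Then
\[
L(\theta_0-t,d(\theta_0-t))=\frac{\beta^2t^2}{8a}+o(t^2),\qquad \beta\int_{\theta_0-t}^{\theta_0}d=\frac{\beta^2t^2}{4a}.
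\]
Restricted to a small left neighbourhood of $\theta_0$, and extended by zero, $d$ is self-financing.

\emph{Part 2.} Fix $\alpha\in(0,1)$, and extend each $Q\in\mathcal Q$ by the constant $Q(\tu)$ to the right of $\tu$. Let $m$ be measurable, bounded, and bounded below by a positive constant. With $F$ and $f$ as in \eqref{eq:prior}, put
\[
K(Q,m)=\int_{\tl}^{\tu}F(\theta)\big[Q(\theta)-Q(\theta+m(\theta))\big]\,d\theta.
\]

\emph{Step 1.} We show that if $Q$ is strictly decreasing, then the efficient mechanism of $P_Q$ satisfies $U^*(\tl)\le K(Q,m)$.

The schedule $y=Q-d^*$ is decreasing, and $y(\tu)=Q(\tu)$. So $y\ge Q(\tu)$, and
\[
m(\theta)d^*(\theta)-L(\theta,d^*(\theta))=\int_{y(\theta)}^{Q(\theta)}\big[\theta+m(\theta)-P_Q(z)\big]\,dz.
\]
The integrand is at most $m(\theta)$, and it is negative for $Q(\tu)\le z<Q(\theta+m(\theta))$. The integral is therefore at most $m(\theta)[Q(\theta)-Q(\theta+m(\theta))]$. Multiply by $f=\beta F/m$, integrate, and use the equality in \eqref{eq:weak}.

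\emph{Step 2.} We show that for each $\epsilon>0$, the set
\[
O_{\alpha,\epsilon}=\{Q\in\mathcal Q:K(Q,m)<\epsilon\text{ for some }m\}
\]
is open and dense. It is open because $K(\cdot,m)$ is continuous.

For density, fix $Q\in\mathcal Q$ and a partition $\tl=\tau_0<\dots<\tau_N=\tu$. Take numbers $0<\eta_i<(\tau_i-\tau_{i-1})/2$, to be specified below, and let $\zeta=\min_i\eta_i$. Let $\widetilde Q$ equal $Q(\tau_{i-1})$ on $[\tau_{i-1},\tau_i-\zeta]$ and fall linearly to $Q(\tau_i)$ on $[\tau_i-\zeta,\tau_i]$. Then $\widetilde Q\in\mathcal Q$. If the partition is fine, $\widetilde Q$ is uniformly close to $Q$ whatever the $\eta_i$ are.

On $[\tau_{i-1},\tau_i)$, set $m(\theta)=\max\{\tau_i-\zeta-\theta,\eta_i\}$. Then
\[
\int_{\tau_{i-1}}^{\tau_i}\frac{d\theta}{m(\theta)}\le\log\frac{\Lambda}{\eta_i}+2.
\]
On $[\tau_{i-1},\tau_i-\zeta-\eta_i]$ we have $\widetilde Q(\theta+m(\theta))=\widetilde Q(\theta)$. The rest of the $i$th cell has length at most $2\eta_i$. Hence
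\[
K(\widetilde Q,m)\le\big[Q(\tl)-Q(\tu)\big]\sum_{i=1}^N2\eta_i\prod_{j\le i}\Big(\frac{e^2\Lambda}{\eta_j}\Big)^\beta.
\]
The $i$th term is $\eta_i^\alpha$ times a number that depends only on $\eta_1,\dots,\eta_{i-1}$. Since $\alpha>0$, we can choose $\eta_1,\dots,\eta_N$ in turn so that $K(\widetilde Q,m)<\epsilon$.

\emph{Step 3.} For rational $s<s'$ in $\Theta$, the set $\{Q\in\mathcal Q:Q(s)>Q(s')\}$ is open. It is also dense, as one sees by mixing $Q$ with the affine member of $\mathcal Q$. Intersect all of these sets with the sets $O_{1/n,1/k}$ for integers $n\ge2$ and $k\ge1$. By Baire's theorem, the intersection is a dense $G_\delta$. Each of its members is strictly decreasing, and by Step 1 it has $U^*(\tl)=0$ for every $\alpha=1/n$. Theorem~\ref{thm:main} and part 3 of Corollary~\ref{cor:basic} give undomination for all $\alpha\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bayes}]
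Let $M=M[x]$. Since $p$ is increasing and left continuous, $g$ is lower semicontinuous. Also $g(\tl)=0$. So the largest zero $\theta_0$ exists, and $g$ is bounded away from zero on compact subsets of $(\theta_0,\tu]$.

Let $G=0$ below $\theta_0$, and let $G(\theta)=\exp\big(-\beta\int_\theta^{\tu}ds/g(s)\big)$ on $[\theta_0,\tu]$, with $e^{-\infty}=0$. This prior has support $[\theta_0,\tu]$, a possible atom at $\theta_0$, and density $G'=\beta G/g$ above $\theta_0$. By \eqref{eq:rs} and Fubini's theorem, the expected surplus of a candidate $M[y]$ is
\[
G(\theta_0)\,S(\theta_0,y(\theta_0))+\int_{\theta_0}^{\tu}\big[W(y(\theta))-p(\theta)y(\theta)\big]G'(\theta)\,d\theta.
\]
We have $x(\theta_0)=q_e(\theta_0)$ and $W'(x(\theta))=p(\theta)$, so $y=x$ maximizes this expression pointwise. By Lemma~\ref{lem:cand}, $M$ is optimal for $G$.

Now let $G$ be any prior for which $M$ is optimal, and assume that $\theta_0>\tl$. For small $\epsilon,\eta>0$, define
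\[
y(\theta)=\begin{cases}
x(\theta)&\text{if }\theta\le\theta_0-\eta,\\
x(\theta)-\epsilon&\text{if }\theta_0-\eta<\theta\le\theta_0,\\
\min\{x(\theta),x(\theta_0)-\epsilon\}&\text{if }\theta>\theta_0.
\end{cases}
\]
This schedule is decreasing. Let $\omega(\epsilon)=\pi(x(\theta_0)-\epsilon)-\theta_0$, which tends to zero with $\epsilon$.

Passing from $M$ to $M[y]$ lowers total surplus by at most $\epsilon[\omega(\epsilon)+\eta]$ on $(\theta_0-\eta,\theta_0)$, and by at most $\epsilon\,\omega(\epsilon)$ elsewhere. It raises no rent, and it lowers the rent of every type $\theta\le\theta_0-\eta$ by at least $\epsilon\eta$. Optimality of $M$ therefore requires
\[
\beta\eta\,G(\theta_0-\eta)\le\omega(\epsilon)+\eta\,\big[G(\theta_0-)-G(\theta_0-\eta)\big].
\]
Let $\epsilon\downarrow0$, divide by $\eta$, and let $\eta\downarrow0$. This gives $G(\theta_0-)=0$.
\end{proof}

\section{Private information about both costs}\label{app:bil}

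Suppose, as in \citet{BM82}, that producing $q>0$ costs
\[
k_0+k_1\theta+(c_0+c_1\theta)q,
\]
where $k_0,k_1,c_0\ge0$, $c_1>0$ and $k_0+k_1>0$. Keep A1, and replace A2 by the assumption that type $\tu$ can generate positive total surplus. The efficient quantity now solves $P(q_e(\theta))=c_0+c_1\theta$.

\citet{MP25} solve the polar case in which only the fixed cost is unknown. They suggest that no reduction to a well-behaved class is available when both costs depend on $\theta$. A change of variable provides one. Define
\[
\xi=k_1+c_1q,\qquad \widetilde P(\xi)=\frac{P(q)-c_0}{c_1},\qquad x=r\xi.
\]

\begin{proposition}\label{prop:bil}
The equation
\begin{equation}\label{eq:floor2}
V(q)-qP(q)=k_0+\frac{k_1}{c_1}\big[P(q)-c_0\big]
\end{equation}
has a unique solution $\hat q$, and $0<\hat q<q_e(\tu)$. The results of Sections~\ref{sec:cand}--\ref{sec:imp} hold for the bilinear cost when $P$ is replaced by $\widetilde P$, and when $q$, $\hat q$, $q_e$ and $\bar q$ are replaced by the corresponding values of $\xi$.
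\end{proposition}

\begin{proof}
The left side of \eqref{eq:floor2} minus the right side is continuous and strictly increasing. It is negative at $0$, because $P(0)>c_0+c_1\tu$ and $k_0+k_1>0$. At $q_e(\tu)$ it equals the maximal total surplus of type $\tu$, which is positive. This proves the first claim.

A type $\theta$ that reports $\theta'$ earns $u(\theta')+(\theta'-\theta)x(\theta')$. So \eqref{eq:ic} continues to characterize incentive compatibility and individual rationality, now with $x=r\xi$. Let $A(\xi)=V(q)-k_0-c_0q$. The regulator's surplus is $rA(\xi)-\theta x-\beta u$.

We have $A'=\widetilde P$, so $A$ is strictly concave. Equation \eqref{eq:floor2} says that $A(\hat\xi)=\hat\xi\widetilde P(\hat\xi)$, where $\hat\xi=k_1+c_1\hat q$. For $y\in[0,k_1+c_1\bar q]$, define $\pi(y)=\widetilde P(\max\{y,\hat\xi\})$ and $W(y)=\int_0^y\pi$. Then $W=A$ above $\hat\xi$, and $W>A$ on $(k_1,\hat\xi)$. Hence
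\[
rA(\xi)\le rW(\xi)\le W(r\xi),
\]
with the same equality cases as in \eqref{eq:conc}. Every $x\in(0,k_1+c_1\bar q]$ is attained with equality by $r=\min\{1,x/\hat\xi\}$ and $\xi=\max\{x,\hat\xi\}$. Thus \eqref{eq:rs} and the proof of Lemma~\ref{lem:cand} carry over.

The remaining proofs use the primitives only through \eqref{eq:rs} and the following properties of $\pi$. It is continuous, constant up to the floor, and strictly decreasing above the floor. It exceeds $\tu$ at the floor and falls below $\tl$ at the upper end of its domain. All of these properties hold here.
\end{proof}

The derivative of $\widetilde P(\xi(\theta))$ with respect to $\theta$ is the derivative of the market price with respect to the marginal cost $c_0+c_1\theta$. The pass-through threshold in Corollary~\ref{cor:pass} is therefore still $(1+\alpha)/2$. Private information about the fixed cost changes the quantity floor and leaves the test at contact types unchanged.

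\end{document}
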